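# Correlated sources and the stability of regularized learning in games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadi, Laraki and Mertikopoulos proved that the span of a set of pure profiles is an attractor of follow-the-regularized-leader (FTRL) if the set is strictly resilient to aggregate deviations. We prove the same conclusion, with a rate, under a weaker hypothesis: the absence of a *correlated source*. A second theorem handles borderline cases. Together they extend the stability results for resilient sets, pseudoconvex sets and sink cycles from the replicator dynamics to all FTRL flows. We also disprove the local-source conjecture of Biggar and Papadimitriou, and show that deciding whether a sink equilibrium spans an attractor is coNP-hard for two players.

## 1. Setting and previous results

### Games

A finite game has players $i=1,\dots,n$, action sets $A_i$, profiles $A=\prod_iA_i$ and payoffs $u_i$. For a distribution $\mu$ on $A$, write $u_i(\mu)$ for the expected payoff, and $u_i(a,\mu_{-i})$ for the expected payoff when $i$ plays $a$ instead. A mixed profile $x$ is identified with the distribution $x_\beta=\prod_ix_{i\beta_i}$, and $v_{ia}(x)=u_i(a,x_{-i})$.

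Two profiles are *adjacent* if they differ in exactly one coordinate. The *preference graph* has an arc $\beta\to\alpha$ between adjacent profiles when the deviating player weakly gains. A set is *club* if no arc leaves it. A *sink equilibrium* is a strongly connected club set. A *subgame* is a nonempty product $B=\prod_iB_i\subseteq A$. Every subgame is connected under adjacency.

Throughout, $\varnothing\ne H\subsetneq A$, and
$$W(x)=\sum_{\alpha\notin H}x_\alpha,\qquad \operatorname{span}(H)=\{x:W(x)=0\}.$$
The sets $\{W\le\varepsilon\}$ form a neighborhood basis of $\operatorname{span}(H)$.

### Dynamics

As in [ALM], regularizers have the form $h_i(x_i)=\sum_a\theta_i(x_{ia})$, where $\theta_i\in C[0,1]\cap C^2(0,1]$ and $\theta_i''\ge\kappa>0$. FTRL is
$$\dot y=v(Q(y)),\qquad Q_i(y_i)=\arg\max_{x_i\in\Delta(A_i)}\{\langle y_i,x_i\rangle-h_i(x_i)\}.$$

Call the regularizers *regular* if each $1/\theta_i''$ extends to a Lipschitz function on $[0,1]$ vanishing at $0$. This is the standing assumption for attractors in [ALM]. By [ALM, Appendix E], it implies steepness, $\theta_i'(0+)=-\infty$, and gives a continuous *strategy flow* on mixed profiles with these properties:

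- It preserves supports.
- On the relative interior of each face, it is FTRL for the corresponding subgame.
- Its time reversal is the strategy flow of $-u$.

The kernel $\theta_i(p)=p\log p$ gives the replicator dynamics (RD). An *attractor* is a compact, invariant, asymptotically stable set.

### Best previous results

Put $\Phi(\beta,\alpha)=\sum_i[u_i(\alpha_i,\beta_{-i})-u_i(\beta)]$. The set $H$ is:

- *rad* if $\Phi(\beta,\alpha)\le0$ for all $\beta\in H$ and $\alpha\notin H$, and *s-rad* if these inequalities are strict;
- *pseudoconvex* (for $n=2$) if $\Phi(\beta,\alpha)\le0$ whenever $\alpha,\beta$ are opposite corners of a $2\times2$ subgame whose only profile outside $H$ is $\alpha$;
- a *sink cycle* if it consists of distinct profiles $\beta^k$, $k\in\mathbb Z/K$, $K\ge3$, and the only arc leaving $\beta^k$ is $\beta^k\to\beta^{k+1}$.

The span of $H$ was known to be an attractor in the following cases.

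| Hypothesis on $H$ | Dynamics | Source |
|---|---|---|
| club subgame | all regular FTRL | [RW] for RD; [ALM, Thm 3, Cor 2] |
| s-rad | all regular FTRL | [ALM, Thm 4] |
| rad and club | RD | [ALM, Thm 5] |
| pseudoconvex sink equilibrium, $n=2$ | RD | [BP1]; zero-sum case in [BS] |
| sink cycle | RD | [BP2] |

A *local source* of $H$ is a point of $\operatorname{span}(H)$ that is a quasi-strict Nash equilibrium of $-u$ restricted to some subgame $B\not\subseteq H$. A sink equilibrium with a local source does not span an attractor of RD [BP1].

The paper [ALM] leaves the following questions open.

1. Does the sink-cycle theorem extend beyond RD?
2. Does every sink equilibrium without a local source span an attractor of RD? This is recorded in [ALM] as an open conjecture of Biggar and Papadimitriou. (The abstract of [BP1] calls the absence of local sources "necessary, but not sufficient", but I know of no earlier counterexample.)
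3. Does stability have a straightforward characterization by payoff conditions on pure profiles?

## 2. New results

For a nonempty $E\subseteq A_i$, define the *gain into $E$* by
$$r_{iE}(\beta)=\begin{cases}\max_{a\in E}u_i(a,\beta_{-i})-u_i(\beta),&\beta_i\notin E,\\ 0,&\beta_i\in E.\end{cases}$$

A *test* in a subgame $B$ is a triple $\tau=(i,E,C)$, where $\varnothing\neq E\subseteq B_i$ and $C$ is a connected component of $\{\beta\in H\cap B:\beta_i\notin E\}$ under adjacency. Put $r_\tau=\mathbf 1_C\,r_{iE}$.

**Definition.** A *correlated source* of $H$ is a subgame $B\not\subseteq H$ together with a distribution $\mu$ on $H\cap B$ such that $\sum_\beta\mu_\beta r_\tau(\beta)\ge0$ for every test $\tau$ in $B$.

For each $B$, this is a linear feasibility problem in the pure payoffs. Taking $E=\{a\}$ and summing over components gives
$$u_i(a,\mu_{-i})\ge u_i(\mu)\qquad\text{for all } i \text{ and all } a\in B_i. \tag{1}$$
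So a correlated source is, in particular, a coarse correlated equilibrium of $-u$ on $B$.

Define the *gaps* and the *depth* of a score vector $y$ by
$$z_{ia}=\max_by_{ib}-y_{ia},\qquad D(y)=\min_{\alpha\notin H}\max_iz_{i\alpha_i}.$$
We write $|\cdot|$ for the sup norm on scores.

**Theorem A.** Suppose $H$ has no correlated source. There are $c,e_0>0$, depending only on the game and $H$, such that for any regularizers, steep or not, there are $D_0,\bar\gamma>0$ with the following properties.

1. If $y^{k+1}=y^k+\gamma_k(v(Q(y^k))+e^k)$ with $0\le\gamma_k\le\bar\gamma$, $|e^k|\le2e_0$ and $D(y^0)\ge D_0$, then
$$D(y^k)\ge c\,(D(y^0)+\gamma_0+\dots+\gamma_{k-1}).$$
2. If $y$ is $C^1$ on $[0,t]$ with $|\dot y-v(Q(y))|\le e_0$ and $D(y(0))\ge D_0$, then $D(y(t))\ge c\,(D(y(0))+t)$.
3. If the regularizers are regular, $\operatorname{span}(H)$ is an attractor.

For the entropy, $W(Q(y))\le|A|e^{-D(y)}$. Convergence is then exponential, both for RD and for multiplicative weights with small steps.

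The next theorem allows equalities. Call a subgame $E=\prod_iE_i\subseteq A\setminus H$ a *resisted box* if there are weights $w_i^E>0$ such that
$$\sum_iw^E_i\,r_{iE_i}(\beta)\le0\qquad\text{for all }\beta\in H. \tag{2}$$

**Theorem B.** If $H$ is club and $A\setminus H$ is a union of resisted boxes, then $\operatorname{span}(H)$ is an attractor for all regular regularizers. If the inequalities (2) are strict for these boxes, then $H$ has no correlated source.

**Corollary C.** For all regular regularizers, $\operatorname{span}(H)$ is an attractor in each of these cases:

- $H$ is rad and club;
- $n=2$, and $H$ is club and pseudoconvex;
- $H$ is a sink cycle.

Moreover, Theorem A applies to sink cycles, s-rad sets, club subgames, and club sets of two-player zero-sum games.

Thus every row of the table holds for every regular regularizer, and Question 1 has a positive answer. Theorem A is new even for RD: Section 8 gives sets that satisfy its hypothesis but none of the hypotheses in the table.

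The next result answers Question 2 negatively. It shows that "correlated source" cannot be replaced by "local source" in Theorem A.

**Theorem D.** There is a nonempty open set of $5\times4$ bimatrix games whose unique sink equilibrium has no local source, and yet has a span that is not Lyapunov stable for any regular regularizers.

Finally, no exact answer to Question 3 can be checkable in polynomial time unless P = NP.

**Theorem E.** Fix regular regularizer kernels for two players. Given a bimatrix game with rational payoffs in binary and a unique sink equilibrium $H$, it is coNP-hard to decide whether $\operatorname{span}(H)$ is an attractor.

**Scope and credit.** The conditions in Theorems A and B are sufficient; I do not claim that they are necessary. For non-steep regularizers, Theorem A gives stability in terms of scores, so it does not subsume the non-steep case of [ALM, Thm 3].

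The Fenchel gap used below comes from [ALM]. Linear certificates at pure profiles follow the method of average Lyapunov functions [HS], and the link between time averages and coarse correlated equilibria is classical [HSV]. Theorem D adapts Viossat's device [V] of adding a strategy that does well at a mixed equilibrium but badly along a cycle, here Shapley's cycle [S, GH].

## 3. Estimates for the choice map

Let $U\ge1$ bound every $|u_i|$, so that $|r_{iE}|\le2U$. Let $\Lambda>0$ bound every $\max h_i-\min h_i$. Let $\omega$ be a common nondecreasing modulus of continuity of the $h_i$ in the $\ell^1$ norm.

For a nonempty $E\subseteq A_i$, put
$$\psi_{iE}(y_i)=\max_{x_i\in\Delta(E)}\{\langle y_i,x_i\rangle-h_i(x_i)\},\qquad\psi_i=\psi_{iA_i},\qquad G_{iE}=\psi_i-\psi_{iE}\ge0.$$
By strong convexity, $\psi_{iE}$ is $C^1$, and its gradient is the maximizer $Q_{iE}$, which is Lipschitz [MS].

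**Lemma 1.** Let $x=Q(y)$, $m=\sum_{b\notin E}x_{ib}$ and $z_{iE}=\min_{a\in E}z_{ia}$.

- (a) $\sum_ax_{ia}z_{ia}\le\Lambda$. For steep regularizers, $W(Q(y))\to0$ along a sequence if and only if $D(y)\to\infty$.
- (b) $|G_{iE}(y_i)-z_{iE}|\le\Lambda$.
- (c) $Q_{iE}(y_i)_a\ge x_{ia}$ for $a\in E$. Hence $\|x_i-Q_{iE}(y_i)\|_1=2m$.
- (d) $\langle\nabla G_{iE}(y_i),v_i(x)\rangle\ge-\sum_\beta x_\beta r_{iE}(\beta)$.
- (e) $G_{iE}(y_i)\ge\kappa m^2/(2|A_i|)$. If $z_{iE}=0$, then also $G_{iE}(y_i)\le\omega(2m)$.

*Proof.* We drop the index $i$ where possible. If $p=Q_E(y)$, $a,b\in E$ and $p_a>0$, then moving mass from $a$ to $b$ cannot improve the objective. Thus
$$y_a-\theta'(p_a)\ge y_b-\theta'(p_b),\qquad\text{where }\theta'(0)=\theta'(0+). \tag{3}$$

(a) Comparing the objective at $x_i$ with its value at a top-scoring action gives the inequality. It implies $W(Q(y))\le n\Lambda/D(y)$.

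In the steep case, (3) shows that $x_i$ is interior and that $\theta'(x_{ia})=\theta'(x_{ib})-z_{ia}$ for a top-scoring $b$. This $b$ has $x_{ib}\ge1/|A_i|$. So bounded gaps give probabilities bounded away from zero, and bounded depth keeps $W$ away from zero.

(b) For every $E$, the number $\max_{a\in E}y_a-\psi_E(y)$ lies in $[\min h,\max h]$.

(c) Let $p=Q_E(y)$, and suppose $p_a<x_a$ for some $a\in E$. Then $p_b>x_b$ for some $b\in E$. Applying (3) to both $x$ and $p$ gives the contradiction
$$y_a-\theta'(x_a)\ge y_b-\theta'(x_b)>y_b-\theta'(p_b)\ge y_a-\theta'(p_a)>y_a-\theta'(x_a).$$

(d) The gradient is $x_i-p$. If $m=0$, both sides vanish. Otherwise, (c) shows that $q=(p-x_i)|_E/m$ is a distribution on $E$, and
$$\langle x_i-p,v_i(x)\rangle=\sum_{\beta:\beta_i\notin E}x_\beta\,[u_i(\beta)-u_i(q,\beta_{-i})]\ge-\sum_\beta x_\beta r_{iE}(\beta).$$

(e) Strong concavity of the objective gives $G_E\ge\frac\kappa2\|x_i-p\|_2^2\ge\kappa m^2/(2|A_i|)$. For the upper bound, move the mass outside $E$ to a top-scoring action in $E$. The linear term does not decrease, and $h$ changes by at most $\omega(2m)$. ∎

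## 4. Proof of Theorem A

We build one Lyapunov function for each subgame and then take a weighted minimum.

### Step 1: certificates and constants

Let $\mathcal B$ be the set of subgames meeting both $H$ and $A\setminus H$. For $B\in\mathcal B$, every distribution on $H\cap B$ makes some test negative. By the minimax theorem, some nonnegative combination of the $r_\tau$ is negative on all of $H\cap B$. After perturbing and rescaling the coefficients, we obtain $p^B_\tau\ge1$ for all tests in $B$, with
$$\sum_\tau p_\tau^Br_\tau(\beta)\le-1\qquad(\beta\in H\cap B). \tag{4}$$

Write $\|B\|=\sum_i|B_i|$, and set
$$P=\max_{B\in\mathcal B}\sum_\tau p^B_\tau,\qquad e_0=\frac1{32P},\qquad\lambda=\frac1{5P},\qquad c=\frac{\lambda^{\|A\|}}2.$$
These numbers depend only on the game and $H$.

Given the regularizers, choose $\delta>0$, then $R$, then $D_1$, so that for all $i$
$$2U\sqrt{2|A_i|\delta/\kappa}\le\frac1{8P},\qquad\omega(2\Lambda/R)\le\delta,\qquad\frac{2Un\Lambda}R\le\frac1{8P},\qquad D_1>\max\{3R,\,2(\Lambda+\delta)\}.$$

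### Step 2: one function for each subgame

Let $Z_R(y)=\prod_i\{a:z_{ia}\le R\}$. By Lemma 1(a), $Q(y)$ gives mass at most $n\Lambda/R$ to the complement of $Z_R(y)$. If $D(y)>R$, then $Z_R(y)\subseteq H$.

Call $B\in\mathcal B$ *admissible at $y$* if $Z_R(y)\subseteq H\cap B$. For such $B$ and each test $\tau=(i,E,C)$ in $B$, define
$$f_\tau(y)=\mathbf 1[Z_R(y)\cap C\ne\varnothing]\,(G_{iE}(y_i)-\delta)_+,\qquad L_B(y)=\sum_\tau p_\tau^Bf_\tau(y).$$

**Claim 1.** There is $\bar\gamma>0$ with the following property. Let $y'=y+\gamma(v(Q(y))+e)$, with $0\le\gamma\le\bar\gamma$ and $|e|\le2e_0$. Then every gap changes by at most $R$. If also $Z_{2R}(y)\subseteq H\cap B$, then
$$L_B(y')\ge L_B(y)+\gamma/2.$$

*Proof.* Choose $\bar\gamma$ so small that $|y'-y|\le R/2$, and that the first-order Taylor remainder of every $G_{iE}$ is at most $\gamma/(8P)$. This is possible because the gradients are Lipschitz. Gaps then change by at most $R$, so both $Z_R(y)$ and $Z_R(y')$ lie in $Z_{2R}(y)$.

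Fix $\tau=(i,E,C)$. The set $Z_{2R}(y)\cap\{\beta_i\notin E\}$ is empty or a subgame. It is therefore contained in $C$ or disjoint from $C$. Put $\chi=1$ if it meets $C$, and $\chi=0$ otherwise. We claim that
$$f_\tau(\tilde y)=\chi\,(G_{iE}(\tilde y_i)-\delta)_+\qquad\text{for }\tilde y\in\{y,y'\}.$$
If $Z_R(\tilde y)\cap\{\beta_i\notin E\}$ is nonempty, the two indicators agree. If it is empty, all actions outside $E$ have gap greater than $R$ at $\tilde y$. Lemma 1(a,e) then gives $G_{iE}(\tilde y_i)\le\delta$, so both sides vanish.

Let $x=Q(y)$ and $\rho_\tau=\sum_{\beta\in Z_R(y)}x_\beta r_\tau(\beta)$. We show that
$$f_\tau(y')-f_\tau(y)\ge\gamma\Big(-\rho_\tau-\frac3{8P}\Big). \tag{5}$$

- If $G_{iE}(y_i)\le\delta$, the left side is nonnegative. Also $|\rho_\tau|\le2Um\le1/(8P)$ by Lemma 1(e).
- If $\chi=0$, the left side and $\rho_\tau$ both vanish.
- Otherwise, $r_\tau=r_{iE}$ on $Z_R(y)$, and the left side is at least $G_{iE}(y_i')-G_{iE}(y_i)$. By Lemma 1(d) and $\|\nabla G_{iE}\|_1\le2$, this is at least $\gamma\big(-\rho_\tau-2Un\Lambda/R-4e_0-1/(8P)\big)$.

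This proves (5). By (4),
$$-\sum_\tau p^B_\tau\rho_\tau\ge\sum_{\beta\in Z_R(y)}x_\beta\ge\frac78.$$
Summing (5) with weights $p^B_\tau$ proves the claim. ∎

**Claim 2.** Suppose $D(y)\ge D_1$ and $B$ is admissible at $y$. Let $\ell_B=\max_i\max_{a\in B_i}z_{ia}$. Then
$$\ell_B\ge D(y),\qquad \ell_B/2\le L_B(y)\le2P\ell_B.$$

*Proof.* The first inequality holds because $B$ contains a profile outside $H$. By Lemma 1(b), each $f_\tau$ is at most $\ell_B+\Lambda\le2\ell_B$, which gives the upper bound.

For the lower bound, take $a\in B_i$ with $z_{ia}=\ell_B>R$. No profile of $Z_R(y)$ uses $a$, so some test $(i,\{a\},C)$ has $Z_R(y)\subseteq C$. That test contributes at least $\ell_B-\Lambda-\delta\ge\ell_B/2$. ∎

### Step 3: combining the functions

For $D(y)\ge D_1$, put
$$V(y)=\min\{\lambda^{\|B\|}L_B(y):B\text{ admissible at }y\}.$$
The subgame $B=Z_{D(y)}(y)$ is admissible and has $\ell_B=D(y)$. Claim 2 therefore gives
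$$cD(y)\le V(y)\le D(y). \tag{6}$$

If $B$ attains the minimum, then every action outside $B$ has gap greater than $\ell_B$. Otherwise, adding such an action would give an admissible $B'$ with $\ell_{B'}=\ell_B$ and
$$\lambda L_{B'}(y)\le\tfrac25\ell_B<L_B(y),$$
contradicting minimality.

Now let $D(y)\ge D_1+R$, and let $y'$ be as in Claim 1. Then $D(y')\ge D_1$. Let $B$ attain the minimum at $y'$. Actions outside $B$ have gap greater than $D_1$ at $y'$, and hence greater than $2R$ at $y$. Since also $D(y)>2R$, we have $Z_{2R}(y)\subseteq H\cap B$. Claim 1 gives
$$V(y')\ge\lambda^{\|B\|}\big(L_B(y)+\gamma/2\big)\ge V(y)+c\gamma. \tag{7}$$

### Step 4: conclusion

Set $D_0=(D_1+R)/c$. By (6), (7) and induction,
$$D(y^k)\ge V(y^k)\ge c\,(D(y^0)+\gamma_0+\dots+\gamma_{k-1})\ge D_1+R.$$
This proves part 1.

For part 2, partition $[0,t]$ into steps of length at most $\bar\gamma$ on which $v(Q(y(\cdot)))$ varies by at most $e_0$. The sampled path satisfies the hypotheses of part 1.

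For part 3, let $B\in\mathcal B$. The set $H\cap B$ has no correlated source in the game restricted to $B$. Apply part 2 and Lemma 1(a) to that game. For every $\varepsilon>0$, we obtain $\varepsilon'>0$ such that each orbit with support $B$ and $W(x(0))\le\varepsilon'$ satisfies $W(x(t))\le\varepsilon$ for all $t\ge0$, and $W(x(t))\to0$.

There are finitely many supports. For supports not in $\mathcal B$, the function $W$ is identically $0$ or identically $1$. So the compact invariant set $\operatorname{span}(H)$ is asymptotically stable. ∎

## 5. Proof of Theorem B

We use a classical criterion of Ura–Kimura type (see [C]), and include its proof.

**Lemma 2.** Suppose that, for some $\varepsilon>0$, no point with $W>0$ has its entire backward orbit in $\{W\le\varepsilon\}$. Then $\operatorname{span}(H)$ is an attractor.

*Proof.* If stability fails, there are $\varepsilon'\in(0,\varepsilon]$ and orbits $x^k(\cdot)$ with $W(x^k(0))\to0$ that first reach $\{W=\varepsilon'\}$ at times $t_k$. Continuity of the flow and invariance of the span force $t_k\to\infty$. A limit point of $x^k(t_k)$ then has $W=\varepsilon'$ and backward orbit in $\{W\le\varepsilon'\}$, a contradiction.

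So orbits starting near the span stay in $\{W\le\varepsilon\}$. Their limit sets are invariant, and hence lie in $\{W=0\}$ by hypothesis. ∎

**Restriction to subgames.** If a resisted box $E$ meets a subgame $B$, then $r_{i,E_i\cap B_i}\le r_{iE_i}$ on $B$. Thus $E\cap B$ satisfies (2) on $H\cap B$, strictly if $E$ does. The hypotheses of Theorem B therefore pass to every $B\in\mathcal B$.

**The strict case.** Suppose $(B,\mu)$ is a correlated source, and choose a box $E$ of the cover that meets $B$. Summing tests over components gives $\sum_\beta\mu_\beta r_{i,E_i\cap B_i}(\beta)\ge0$ for every $i$. This contradicts the strict form of (2).

**The general case.** There are finitely many faces. By Lemma 2 and restriction, it suffices to find $\varepsilon>0$ such that no fully mixed backward orbit stays in $\{W\le\varepsilon\}$.

Summing over the boxes of the cover, define
$$L(y)=\sum_E\sum_iw_i^EG_{iE_i}(y_i)\ge0,\qquad\rho(\beta)=\sum_E\sum_iw_i^Er_{iE_i}(\beta).$$
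Along FTRL, Lemma 1(d) gives $\dot L\ge-\sum_\beta x_\beta\rho(\beta)$. By (2), $\rho\le0$ on $H$.

Suppose $\beta\in H$ is adjacent, in coordinate $i$, to a profile of a box $E$. Then $r_{jE_j}(\beta)=0$ for $j\ne i$. Also $r_{iE_i}(\beta)<0$, because every deviation into $E_i$ leaves the club set $H$. Hence there is $\eta>0$ such that $\rho\le-\eta$ at every profile of $H$ adjacent to $A\setminus H$.

Let $x$ be fully mixed with $W=W(x)<|A|^{-n}$. Choose $\alpha\notin H$ maximizing $x_\alpha$, so that $W/|A|\le x_\alpha\le W$. Some player has $x_{i\alpha_i}\le W^{1/n}$. Replacing $\alpha_i$ by that player's most probable action gives a profile $\beta$ with
$$x_\beta\ge\frac{x_\alpha}{|A|\,W^{1/n}}>x_\alpha.$$
By the choice of $\alpha$, this profile lies in $H$, and it is adjacent to $\alpha$. Therefore
$$\dot L\ge\eta|A|^{-2}W^{1-1/n}-\|\rho\|_\infty W\ge W$$
whenever $W\le\varepsilon$, for a sufficiently small fixed $\varepsilon$.

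If a fully mixed orbit had $W\le\varepsilon$ for all $t\le0$, then
$$0\le L(y(t))\le L(y(0))-\int_t^0W(x(s))\,ds. \tag{8}$$
Fix a box $E$ of the cover. By (8) and Lemma 1(b), every $z_{iE_i}$ is bounded for $t\le0$. Since $E\subseteq A\setminus H$, the depth is bounded. Lemma 1(a) then keeps $W$ away from zero, so the integral in (8) diverges as $t\to-\infty$. This is a contradiction. ∎

## 6. Proof of Corollary C

**Rad sets.** For $E=\{\alpha\}$ with unit weights, the left side of (2) is $\Phi(\beta,\alpha)$. So Theorem B applies to rad club sets. An s-rad set is club and satisfies the strict condition.

**Club subgames.** If $H=\prod_iH_i$ is club, the nonempty sets $(A_i\setminus H_i)\times A_{-i}$ cover $A\setminus H$ and satisfy (2) strictly.

**Pseudoconvex sets.** Cover $A\setminus H$ by its maximal subgames $E=E_1\times E_2$, with unit weights. Let $\beta=(a,b)\in H$. If $a\in E_1$ or $b\in E_2$, then (2) holds strictly because $H$ is club.

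Otherwise, let $a'$ maximize $u_1(\cdot,b)$ on $E_1$, and let $b'$ maximize $u_2(a,\cdot)$ on $E_2$. By maximality of $E$, the set $E_1\times\{b\}$ meets $H$. Since $H$ is club, $(a',b)\in H$. Likewise $(a,b')\in H$, while $(a',b')\notin H$. The left side of (2) is $\Phi(\beta,(a',b'))$, which is nonpositive by pseudoconvexity.

**Zero-sum games.** In the same configuration, the club property gives $u_1(a',b)<u_1(a',b')<u_1(a,b')$. Hence $\Phi(\beta,(a',b'))=u_1(a',b)-u_1(a,b')<0$, and the strict condition holds.

**Sink cycles.** Let $i_k$ be the player who moves at step $\beta^k\to\beta^{k+1}$, and let $w_k$ be that player's gain. Since each profile has only one outgoing arc:

- $w_k>0$;
- only consecutive profiles of $H$ are adjacent;
- $i_k\ne i_{k+1}$, since otherwise $\beta^k\to\beta^{k+2}$ would be an arc;
- every deviation from $\beta^k$, other than the one to $\beta^{k+1}$, has strictly negative gain.

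Suppose $(B,\mu)$ is a correlated source, and write $\mu_k=\mu_{\beta^k}$.

*Case 1: $H\not\subseteq B$.* The components of $H\cap B$ are directed paths. Take one of positive mass, and let $\beta^k$ be its last profile of positive mass.

There is a neighbor $(a,\beta^k_{-i})\in B$ of $\beta^k$ other than $\beta^{k+1}$, since otherwise $B\subseteq\{\beta^k,\beta^{k+1}\}\subseteq H$. Choose this neighbor to be $\beta^{k-1}$ if $\beta^{k-1}\in B$.

The component $C$ of $\beta^k$ in $\{\beta\in H\cap B:\beta_i\ne a\}$ is then a path starting at $\beta^k$. Its only profile of positive mass is $\beta^k$. So the test $(i,\{a\},C)$ is negative, a contradiction.

*Case 2: $H\subseteq B$.* At step $k$, player $i_k$ abandons an action $a$. Let $\sigma(k)$ be the next step at which that player returns to $a$. Departures from an action and returns to it alternate around the cycle, so $\sigma$ is a permutation of $\mathbb Z/K$.

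The path $C_k=\{\beta^{k+1},\dots,\beta^{\sigma(k)}\}$ is a component of $\{\beta\in H:\beta_{i_k}\ne a\}$. It has at least two elements because $i_{k+1}\ne i_k$. Its test reads
$$\mu_{\sigma(k)}w_{\sigma(k)}\ge\mu_{k+1}w_k+\sum_{j:\ \beta^j\text{ interior to }C_k}d_{kj}\,\mu_j,\qquad\text{with all }d_{kj}>0. \tag{9}$$

If $\mu_j=0$, then (9) with $\sigma(k)=j$ gives $\mu_{j-1}=0$, and repeating this gives $\mu=0$. So all $\mu_j$ are positive.

Multiply (9) over $k$. Since $\prod_k\mu_{\sigma(k)}w_{\sigma(k)}=\prod_k\mu_{k+1}w_k$, no $C_k$ has an interior profile. Thus step $k+2$ undoes step $k$ for every $k$, and $H$ is a $2\times2$ subgame.

As $B\not\subseteq H$, some $B_i$ contains an action $a$ that is not used in $H$. The test $(i,\{a\},H)$ is negative, a contradiction. ∎

## 7. Proof of Theorem D

Consider the following game.

| | 1 | 2 | 3 | $*$ |
|---|---|---|---|---|
| **1** | 15, 15 | 10, 0 | 0, 10 | 0, 8 |
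| **2** | 0, 10 | 15, 15 | 10, 0 | 0, 8 |
| **3** | 10, 0 | 0, 10 | 15, 15 | 0, 8 |
| $*$ | 8, 0 | 8, 0 | 8, 0 | −2, −2 |
| $\dagger$ | 16, 0 | 16, 0 | 16, 0 | −1, 1 |

Call $1,2,3$ the *core* actions, indexed modulo 3. Against a distribution $q$ on the core, action $k$ earns $F_k(q)=15q_k+10q_{k+1}$ for either player. Let $H=A\setminus\{(*,*)\}$.

### The sink equilibrium

Both players strictly gain from every deviation at $(*,*)$, so $H$ is club. For core $k,l$ and any row $a\neq\dagger$, the following arcs are strict:
$$(a,l)\to(\dagger,l)\to(\dagger,*)\to(k,*)\to(k,k),$$
$$(k,*)\to(k,k-1)\to(*,k-1),\qquad(k,k-1)\to(k+1,k-1).$$
They make $H$ strongly connected. So $H$ is the unique sink equilibrium, in this game and in all nearby games.

### There is no local source

We show more: no $x\in\operatorname{span}(H)$ is a Nash equilibrium of $-u$ on a subgame containing $(*,*)$.

At such an $x$, all actions used by a player earn the same $u$-payoff, which is at most that of $*$. Row $\dagger$ strictly dominates row $*$, so it is unused.

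We have $x_{1*}x_{2*}=0$. If one player used $*$ with probability one, the other would use core actions earning $0>-2$, which is impossible. So the two strategies can be conditioned on the core, giving distributions $p$ and $q$.

Against $*$, all core actions earn $0$ and $*$ earns $-2$. It follows that $F_k(q)$ is constant and at most $8$ on $\operatorname{supp}p$. The same holds with $p$ and $q$ exchanged. There are three cases.

- *One support has size three.* The common payoff is $\frac13\sum_kF_k=25/3>8$, which is impossible.
- *One of $p,q$ is pure.* Then so is the other, since the payoffs $15,10,0$ are distinct. But every core profile gives some player at least $10$.
- *Both supports have size two.* Say $\operatorname{supp}p=\{k,k+1\}$. Indifference gives $3q_k=q_{k+1}+2q_{k+2}$, so $(q_k,q_{k+1},q_{k+2})$ is $(\frac14,\frac34,0)$ or $(\frac25,0,\frac35)$. The first gives payoff $45/4>8$. Hence $\operatorname{supp}q=\operatorname{supp}p-1$. By symmetry $\operatorname{supp}p=\operatorname{supp}q-1$, which is impossible modulo 3.

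By compactness, the games that admit such an $x$ form a closed set. So nearby games have no local source either.

### A payoff bound

Let $B=\{1,2,3,*\}^2$, and let $O$ be the set of six off-diagonal core profiles. In the core game with payoffs $-u$, the set $O$ is a sink cycle. This remains true for nearby games.

**Claim.** There is $\delta>0$ such that the following holds for every game within $\delta$ of the table. If $\mu\in\Delta(B)$ satisfies $\mu(O)\ge1-\delta$ and
$$\Big|u_i(\mu)-\min_{k\text{ core}}u_i(k,\mu_{-i})\Big|\le\delta\qquad(i=1,2),$$
then $u_i(*,\mu_{-i})-u_i(\mu)\ge1/4$ for $i=1,2$.

*Proof.* By compactness, it suffices to prove $u_i(\mu)\le15/2$ when $\delta=0$.

Let $p,q$ be the marginals of $\mu$, and let $b$ be the total mass of the profiles $(k,k-1)$. Then $u_2(\mu)=10b$ and $u_1(\mu)+u_2(\mu)=10$.

Since $10b=\min_lF_l(p)$, some $l$ has $p_l+p_{l+1}\le b$. So the row $k=l+2$ has $p_k\ge1-b$, and hence $q_{k+1}\ge\mu_{(k,k+1)}\ge1-2b$. It follows that
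$$u_1(\mu)\le F_{k+2}(q)\le15\cdot2b=3u_2(\mu).$$
Thus $u_1(\mu)\le15/2$. The bound for player 2 is symmetric. ∎

### Instability

Fix a game close enough to the table, and fix regular regularizers. Consider the reversed dynamics $\dot y=-v(Q(y))$ of the game restricted to $B$. By Corollary C, Theorem A applies to $O$ in the negated core game. Let $e_0$ be its disturbance bound.

By Lemma 1(a,c), there is $R_*>0$ such that, while $z_{1*},z_{2*}\ge R_*$:

- $x_{1*},x_{2*}\le\delta/4$;
- the core scores follow FTRL for the negated core game, with disturbance at most $e_0$.

Fix initial core scores of sufficiently large depth relative to $O$. On any interval $[0,t]$ on which $z_{1*},z_{2*}\ge R_*$, Theorem A(2) and Lemma 1(a) keep the mass of the core diagonal below $\delta/2$. The time average $\mu^t$ of the distributions $x(s)$, $0\le s\le t$, therefore has $\mu^t(O)\ge1-\delta$.

Integrating $\frac d{dt}\psi_i(y_i)=-u_i(x)$ and $\dot y_{ik}=-v_{ik}(x)$ gives
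$$\psi_i(y_i(t))=-t\,u_i(\mu^t)+O(1),\qquad\max_{k\text{ core}}y_{ik}(t)=-t\min_{k\text{ core}}u_i(k,\mu^t_{-i})+O(1).$$
The two left sides differ by $O(1)$. All these bounds are independent of $t$ and of the initial scores of $*$, because $*$ is not top-scoring on $[0,t]$.

Hence the Claim applies to $\mu^t$ once $t$ exceeds a constant. Absorbing smaller $t$ into the error term, we get
$$z_{i*}(t)=z_{i*}(0)+t\,[u_i(*,\mu^t_{-i})-u_i(\mu^t)]+O(1)\ge z_{i*}(0)+t/4-c_1,$$
where $c_1\ge0$ does not depend on the initial scores of $*$.

Choose $z_{i*}(0)>R_*+c_1$ for both players. Then neither gap ever reaches $R_*$, and both tend to infinity. So $W=x_{1*}x_{2*}$ is positive at time $0$ and tends to $0$.

In the original time direction, this orbit has points arbitrarily close to $\operatorname{span}(H)$ that later reach one and the same point outside it. The span is therefore not Lyapunov stable. By continuity of the flow, escape also occurs from fully mixed initial conditions. ∎

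## 8. Proof of Theorem E

We reduce from the NP-complete problem Subset Sum [K]. An instance consists of integers $0<s_1,\dots,s_N<T$, with $N\ge2$. It asks whether $s(J)=\sum_{k\in J}s_k$ equals $T$ for some $J$.

Put $\varepsilon=1/(6T^2)$ and $M_{kl}=(T/s_k)\mathbf 1[k=l]-1$. Then $\varepsilon<M_{kk}\le T-1$. Each player has actions $1,\dots,N,*$. For $k,l\le N$, the payoff pairs are
$$u(k,l)=(-M_{kl},M_{kl}),\quad u(*,l)=(\varepsilon,0),\quad u(k,*)=(0,\varepsilon),\quad u(*,*)=(-1,-1).$$

Let $H=A\setminus\{(*,*)\}$. No arc enters $(*,*)$. For all $k\ne l$, there are arcs
$$(l,l)\to(*,l)\to(k,l)\to(k,*)\to(k,k).$$
So $H$ is the unique sink equilibrium. We show that its span is an attractor exactly when the instance has no solution.

### If there is a solution

Let $s(J)=T$, and put $p_k=s_k/T$ for $k\in J$. Then $\sum_{k\in J}p_kM_{kl}=0$ for all $l\in J$, and $M$ is symmetric.

Run the reversed dynamics on the subgame $(J\cup\{*\})^2$, and put $g_i=\sum_{k\in J}p_ky_{ik}-y_{i*}$. Writing $j$ for the opponent of $i$,
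$$\dot g_i=\varepsilon(1-x_{j*})-x_{j*}.$$
Since $g_j\le z_{j*}$, Lemma 1(a) gives $x_{j*}\le\Lambda/g_j$ whenever $g_j>0$. If both $g_i(0)>4\Lambda/\varepsilon$, then both $g_i$ grow at rate at least $\varepsilon/2$ forever. So $W\to0$ along a backward orbit outside the span, and the span is not stable.

### If there is no solution

By Theorem A, it suffices to show that a correlated source $(B,\mu)$ would yield a solution.

Since $B\not\subseteq H$, we can write $B=(I\cup\{*\})\times(J\cup\{*\})$ with $I,J\subseteq\{1,\dots,N\}$. Let $\nu$ be the restriction of $\mu$ to $I\times J$, and let $1-\eta$ be its mass. Let $p,q$ be its unnormalized marginals, extended by zero, and put $\zeta=\sum_{k,l}\nu_{kl}M_{kl}$.

Apply (1) with $a=*$ for each player:
$$(1-\eta)\varepsilon+\zeta\ge\mu(I\times\{*\}),\qquad(1-\eta)\varepsilon-\zeta\ge\mu(\{*\}\times J).$$
Hence $|\zeta|\le\varepsilon$ and $\eta\le2\varepsilon$.

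Next apply (1) to a row $k\in I$. Outside $I\times J$, the gain from this deviation is at most $1$. So $0\le\zeta-(Mq)_k+\eta$, where $(Mq)_k=Tq_k/s_k-(1-\eta)$. This gives
$$Tq_k\le(1+\varepsilon)s_k\qquad(k\in I). \tag{10}$$

Finally, apply (1) to a column $l\in J$. Outside $I\times J$, the gain is at most $T-1$. So $0\le(Mp)_l-\zeta+(T-1)\eta$, which gives
$$Tp_l\ge\big(1-(2T+1)\varepsilon\big)s_l>0\qquad(l\in J). \tag{11}$$

By (11), $J\subseteq I$. Summing (10) and (11) over $J$ yields
$$T(1-2\varepsilon)\le(1+\varepsilon)\,s(J),\qquad\big(1-(2T+1)\varepsilon\big)\,s(J)\le T.$$
The first inequality excludes $s(J)\le T-1$, because $(3T-1)\varepsilon<1$. The second excludes $s(J)\ge T+1$, because $(T+1)(2T+1)\varepsilon<1$. Hence $s(J)=T$. ∎

**Remark.** In these games, $\Phi((k,l),(*,*))=2\varepsilon>0$ for all $k,l\le N$. So $H$ is neither rad nor pseudoconvex. It is also neither a subgame nor a sink cycle. Every unsolvable instance, such as $s=(2,2)$ and $T=3$, therefore gives an attractor that Theorem A certifies and that no result in the table of Section 1 covers, even for RD.
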